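\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Superoptimal solutions of the four block problem]
{Superoptimal solutions of the four block problem.\\ A short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B35, 93B36}

\begin{abstract}
Peller and Treil proved that the four block problem has a unique superoptimal solution, and that the error has constant singular values, provided the essential norm of the four block operator is below the nonzero superoptimal singular values. We give a short proof that uses no factorization of matrix functions and no corona theorem. Constancy comes from the distance formula and a trace estimate. Uniqueness then comes from the parallelogram law.
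\end{abstract}

\maketitle

\section{Introduction}

Let $\varphi$ be a bounded scalar function on the unit circle $\T$. By Nehari's theorem [Ne], its distance from $H^\infty$ is the norm of the Hankel operator $H_\varphi\colon H^2\to H^2_-=L^2\ominus H^2$, which sends $f$ to the projection of $\varphi f$ onto $H^2_-$. Adamyan, Arov and Krein [AAK] showed that the nearest function is unique when the essential norm $\|H_\varphi\|_{\rm e}$, that is, the distance from $H_\varphi$ to the compact operators, is less than $\|H_\varphi\|$.

This fails for matrix functions: $\operatorname{diag}(0,q)$ is a best approximation to $\operatorname{diag}(\bar z,0)$ for every $q$ in the unit ball of $H^\infty$. Young [Y] proposed to minimize, one after another, the suprema of all the singular values $s_0\ge s_1\ge\cdots$ of the error. Peller and Young [PY] proved that this \emph{superoptimal} approximation is unique for functions in $H^\infty+C$. Treil [T] gave a second proof, by means of matrix weights.

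The four block problem of control theory allows only one corner of the matrix to be changed. Let $\Phi$ be a bounded $m\times n$ matrix function with blocks $\Phi_{ij}$ of size $m_i\times n_j$, $i,j=1,2$, where $m_1,n_1\ge1$ and $m_2,n_2\ge0$. The task is to minimize the $L^\infty$ norm of
\begin{equation}\label{sym}
\Phi_Q=\begin{pmatrix}\Phi_{11}-Q&\Phi_{12}\\ \Phi_{21}&\Phi_{22}\end{pmatrix},
\qquad Q\in H^\infty(M_{m_1,n_1}).
\end{equation}
The Hankel operator is replaced by the \emph{four block operator}
$$
\Gamma_\Phi\colon\X\to\Y,\qquad \Gamma_\Phi f=\mathbb P_{\Y}\Phi f,
$$
where
$$
\X=H^2(\C^{n_1})\oplus L^2(\C^{n_2}),\qquad
\Y=H^2_-(\C^{m_1})\oplus L^2(\C^{m_2}),
$$
and $\mathbb P_{\Y}$ is the orthogonal projection onto $\Y$. All the functions (\ref{sym}) give the same operator. We call them its \emph{symbols} and denote the set of symbols by $\Omega_{-1}$. Put $d=\min\{m_1,n_1\}$ and, for $0\le j\le d-1$,
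$$
t_j=\inf_{\Psi\in\Omega_{j-1}}\operatorname*{ess\,sup}_{\zeta\in\T}s_j(\Psi(\zeta)),
\qquad
\Omega_j=\{\Psi\in\Omega_{j-1}:\ s_j(\Psi(\zeta))\le t_j\text{ a.e.}\}.
$$
The $t_j$ are the \emph{superoptimal singular values}, and $Q$ is a \emph{superoptimal solution} if $\Phi_Q\in\Omega_{d-1}$.

Peller and Treil [PT1] proved that the superoptimal solution is unique if $\|\Gamma_\Phi\|_{\rm e}$ is less than every nonzero $t_j$. They diagonalize the symbol by special unitary-valued functions, parametrize the optimal solutions, and pass to a problem of smaller size. To control the essential norm of the smaller problem they solve a matrix corona problem. For Nehari's problem this method is developed in [AP] and [P, Ch.~14].

In this paper we prove their theorem without changing the operator. We show first that $s_k(\Psi(\zeta))=t_k$ almost everywhere for \emph{every} $\Psi\in\Omega_k$. Once this is known, the next minimization is a convex problem, and uniqueness is a matter of linear algebra. The argument does not produce the algorithm or the thematic factorizations that [PT1] obtains in addition to the theorem.

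The closest earlier work is the method of weights of [T], which was taken further in [PT2, \S5] to describe very badly approximable functions. Both papers concern Nehari's problem. From them comes the idea of lowering a weight away from its extremal vectors and then applying a weighted Nehari theorem. The weight $\max(\Psi^*\Psi,t^2)$ appears in [PT2] and also in [PT1, \S\S8--9], where it is used after the main theorem has been proved. Successive minimization of the sums $s_0^2+\dots+s_k^2$ is due, for constant matrices, to Zi\k{e}tak [Z]; see [GG, Theorem 3.1] for a uniqueness argument related to our Section 6.

We simplify the method of weights in three ways. The weighted theorem is obtained by adjoining rows to $\Phi$, with no spectral factorization. The subspaces spanned by extremal vectors are not followed from one level to the next, since a trace estimate needs only their dimension. Finally, uniqueness plays no part in the induction.

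Section 2 contains the statement and the facts that we quote. Section 3 gives two short lemmas on four block operators, and Section 4 the main lemma. Existence and constancy are proved in Section 5, and uniqueness in Section 6.

We write $M_{m,n}$ for the space of $m\times n$ matrices, and $(\cdot,\cdot)$ for the inner product in $\C^n$ or $L^2(\C^n)$. Relations between matrix functions are understood pointwise almost everywhere on $\T$. We abbreviate
$$
\Gamma=\Gamma_\Phi,\qquad \gamma=\|\Gamma\|_{\rm e},\qquad
\sigma_k(M)=s_0(M)^2+\dots+s_k(M)^2 .
$$

\section{The main result}

In this section we state the theorem, which is Theorem 2.1 of [PT1], and list the tools. We do not assume that the infima $t_j$ are attained. With the convention $\inf\varnothing=+\infty$ the hypothesis makes sense in any case, and attainment is part of the conclusion.

\begin{thm}\label{main}
Suppose that $\|\Gamma_\Phi\|_{\rm e}<t_j$ for every $j\le d-1$ with $t_j\ne0$. Then the four block problem for $\Phi$ has exactly one superoptimal solution $Q$, and
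$$
s_j(\Phi_Q(\zeta))=t_j\quad\text{for almost all }\zeta\in\T,\qquad 0\le j\le d-1 .
$$
\end{thm}

The case $m_2=n_2=0$ is the uniqueness theorem for Nehari's problem with a possibly noncompact Hankel operator [PT1, Theorem 2.2].

From the theory of the four block problem we use only the classical distance formula, a consequence of the commutant lifting theorem (see [FT], [FF]).

\begin{thmA}
For every bounded $\Phi$, with blocks of any sizes, there is $Q\in H^\infty(M_{m_1,n_1})$ such that $\|\Phi_Q\|_\infty=\|\Gamma_\Phi\|$.
\end{thmA}

We also use three textbook facts.

(a) A function in $H^p$, $p>0$, that vanishes on a subset of $\T$ of positive measure is zero [D, Theorem 2.2].

(b) If $T$ is a bounded operator between Hilbert spaces and the unit vectors $f_N$ tend weakly to $0$, then $\limsup\|Tf_N\|\le\|T\|_{\rm e}$. This holds because $Kf_N\to0$ for compact $K$.

(c) Let $\lambda_0(H)\ge\lambda_1(H)\ge\cdots$ be the eigenvalues of a self-adjoint matrix $H$. If $H\le H'$, then $\lambda_j(H)\le\lambda_j(H')$. Moreover, by Ky Fan's principle,
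\begin{equation}\label{fan}
\lambda_0(H)+\dots+\lambda_k(H)=\max\sum_{j=0}^k(Hx_j,x_j),
\end{equation}
where the maximum is over orthonormal systems $x_0,\dots,x_k$; see [B]. In particular $\sigma_k(M)=\max\sum_{j\le k}\|Mx_j\|^2$, so $\sigma_k^{1/2}$ is a norm on $M_{m,n}$.

\section{Two lemmas on four block operators}

In this section no assumption is made on $\gamma$. The first lemma is the weighted Nehari theorem for four block operators (see [TV] and [PT1, Theorem 8.1]). In control theory it is customary to trade the lower rows of $\Phi$ for a weight [Fr, Ch.~8]. Our proof makes this trade in the opposite direction.

\begin{lem}\label{weight}
Let $W$ be a bounded measurable function on $\T$ whose values are self-adjoint $n\times n$ matrices. If $\|\Gamma f\|^2\le(Wf,f)$ for all $f\in\X$, then $\Gamma$ has a symbol $\Theta$ with $\Theta^*\Theta\le W$.
\end{lem}

\begin{proof}
Take $c>0$ with $W\le c^2I$ and put $R=(c^2I-W)^{1/2}$. Consider the four block problem for $\widetilde\Phi=\left(\begin{smallmatrix}\Phi\\ R\end{smallmatrix}\right)$, with the same upper left block $\Phi_{11}$. For $f\in\X$,
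$$
\|\Gamma_{\widetilde\Phi}f\|^2=\|\Gamma f\|^2+\|Rf\|^2\le c^2\|f\|^2 .
$$
By Theorem A there is $Q$ with $\Phi_Q^*\Phi_Q+R^2\le c^2I$, that is, $\Phi_Q^*\Phi_Q\le W$.
\end{proof}

The second lemma is the well-known bound for the blocks that do not involve $Q$.

\begin{lem}\label{fixed}
Let $\Psi$ be a symbol of $\Gamma$. For almost all $\zeta$,
$$
\|\Psi(\zeta)x\|\le\gamma\|x\|\quad(x\in0\oplus\C^{n_2}),\qquad
\|\Psi(\zeta)^*y\|\le\gamma\|y\|\quad(y\in0\oplus\C^{m_2}).
$$
\end{lem}

\begin{proof}
Let $f\in0\oplus L^2(\C^{n_2})$. As $N\to\infty$, the functions $\bar z^Nf\in\X$ tend weakly to $0$, and $\|\Gamma\bar z^Nf\|=\|\mathbb P_{\Y}\bar z^N\Psi f\|\to\|\Psi f\|$. By (b), $\|\Psi f\|\le\gamma\|f\|$. The norm of a multiplication operator is the essential supremum of the pointwise norms, so the first inequality follows. For the second, take $g\in0\oplus L^2(\C^{m_2})$ and argue in the same way with $\|\Gamma^*z^Ng\|=\|\mathbb P_{\X}z^N\Psi^*g\|\to\|\Psi^*g\|$.
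\end{proof}

\section{Lowering the sum of the singular values}

In this section we show that room on a set of positive measure can be turned into a uniform gain on the whole circle.

\begin{lem}\label{key}
Let $t>\gamma$ and $0\le k\le d-1$. Let $\Psi$ be a symbol of $\Gamma$ such that $s_k(\Psi(\zeta))<t$ on a set of positive measure. Then there are $\varepsilon>0$ and a symbol $\Theta$ such that, almost everywhere,
\begin{align}
s_j(\Theta)&\le\max\{s_j(\Psi),t\},\qquad 0\le j\le k,\label{each}\\
\sigma_k(\Theta)&\le\sum_{j=0}^k\max\{s_j(\Psi),t\}^2-\varepsilon.\label{sum}
\end{align}
\end{lem}

\begin{proof}
Let $W=\max(\Psi^*\Psi,t^2)$ in the sense of the functional calculus: $W(\zeta)$ is obtained from $\Psi(\zeta)^*\Psi(\zeta)$ by raising to $t^2$ all eigenvalues below $t^2$. Define a self-adjoint operator $A$ on $\X$ by
$$
(Af,f)=(Wf,f)-\|\Gamma f\|^2 .
$$
Since $\|\Gamma f\|\le\|\Psi f\|$, we have
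\begin{equation}\label{pos}
(Af,f)\ge((W-\Psi^*\Psi)f,f)\ge0 .
\end{equation}
Since $W\ge t^2I$, fact (b) gives $\liminf(Af_N,f_N)\ge t^2-\gamma^2>0$ for every orthonormal sequence $f_N$ in $\X$. So the spectral subspace of $A$ for the interval $[0,(t^2-\gamma^2)/2]$ is finite-dimensional. Hence $\Ker A$ is finite-dimensional, and for some $\varepsilon>0$
\begin{equation}\label{gap}
(Af,f)\ge\varepsilon\operatorname{dist}(f,\Ker A)^2,\qquad f\in\X .
\end{equation}

Let $F$ be a matrix function whose columns form a basis of $\Ker A$ (take $F=0$ if the kernel is trivial). We claim that
\begin{equation}\label{rank}
\rank F(\zeta)\le k\quad\text{almost everywhere.}
\end{equation}
By (\ref{pos}), $(W-\Psi^*\Psi)F=0$. So the range of $F(\zeta)$ lies in the span $L(\zeta)$ of the eigenvectors of $\Psi(\zeta)^*\Psi(\zeta)$ with eigenvalues at least $t^2$. On the set where $s_k(\Psi(\zeta))<t$ we have $\dim L(\zeta)\le k$, so $\rank F(\zeta)\le k$ there. Next, $\|\Psi(\zeta)x\|\ge t\|x\|$ on $L(\zeta)$, so $L(\zeta)\cap(0\oplus\C^{n_2})=\{0\}$ by Lemma \ref{fixed}. Therefore $F$ has almost everywhere the same rank as the matrix $F_1$ formed by its first $n_1$ rows. The entries of $F_1$ are in $H^2$. Its minors of order $k+1$ thus belong to $H^{2/(k+1)}$, and they vanish on a set of positive measure. By (a) they are zero, which proves (\ref{rank}).

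Let $P(\zeta)$ be the orthogonal projection onto the orthogonal complement of the range of $F(\zeta)$. The function $P=\lim_{N\to\infty}(I+NFF^*)^{-1}$ is measurable. Multiplication by $P$ is a contraction that annihilates $\Ker A$, so $(Pf,f)=\|Pf\|^2\le\operatorname{dist}(f,\Ker A)^2$. Together with (\ref{gap}) this gives
$$
\|\Gamma f\|^2\le((W-\varepsilon P)f,f),\qquad f\in\X .
$$
By Lemma \ref{weight} there is a symbol $\Theta$ with $\Theta^*\Theta\le W-\varepsilon P$.

Since $\lambda_j(W)=\max\{s_j(\Psi),t\}^2$, inequality (\ref{each}) follows from (c). Now fix $\zeta$ and let $x_0,\dots,x_k$ be orthonormal. By (\ref{rank}),
$$
\sum_{j=0}^k(Px_j,x_j)\ge k+1-\operatorname{trace}(I-P)\ge1 .
$$
Hence $\sum_{j\le k}\|\Theta x_j\|^2\le\sum_{j\le k}(Wx_j,x_j)-\varepsilon$, and (\ref{sum}) follows from (\ref{fan}).
\end{proof}

\section{The singular values are constant}

In this section we prove all of Theorem \ref{main} except uniqueness.

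\begin{thm}\label{const}
Under the hypothesis of Theorem \ref{main}, each set $\Omega_k$, $0\le k\le d-1$, is nonempty, convex and weak-$*$ closed in $L^\infty(M_{m,n})$, and $s_k(\Psi)=t_k$ almost everywhere for every $\Psi\in\Omega_k$.
\end{thm}

\begin{proof}
The set $\Omega_{-1}$ is nonempty, convex and weak-$*$ closed. Let $k\ge0$ and assume the theorem for all smaller indices. Then $t_k$ is finite, $t_k\le t_j$ for $j<k$, and
\begin{equation}\label{split}
\sigma_k(\Psi)=\sum_{j<k}t_j^2+s_k(\Psi)^2,\qquad\Psi\in\Omega_{k-1}.
\end{equation}
By (\ref{split}) and the definition of $t_k$, the nested sets
$$
\Big\{\Psi\in\Omega_{k-1}:\ \sigma_k(\Psi)\le\sum_{j\le k}t_j^2+\delta\ \text{ a.e.}\Big\},\qquad\delta>0,
$$
are nonempty, and their intersection is $\Omega_k$. Each is the intersection of $\Omega_{k-1}$ with a closed ball of $L^\infty(M_{m,n})$, where $M_{m,n}$ carries the norm $\sigma_k^{1/2}$. So each is convex and weak-$*$ compact. Hence $\Omega_k$ is nonempty, convex and weak-$*$ compact.

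Let $\Psi\in\Omega_k$, and suppose that $s_k(\Psi)<t_k$ on a set of positive measure. Then $t_k\ne0$, so $t_k>\gamma$, and Lemma \ref{key} applies with $t=t_k$. Here $\max\{s_j(\Psi),t\}=t_j$ for all $j\le k$. By (\ref{each}), the resulting symbol $\Theta$ belongs to $\Omega_{k-1}$. By (\ref{sum}) and (\ref{split}), $s_k(\Theta)^2\le t_k^2-\varepsilon$ almost everywhere. This contradicts the definition of $t_k$.
\end{proof}

\section{Uniqueness}

In this section we finish the proof by an argument at a single point of the circle.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{const} it remains to show that any $\Psi_1,\Psi_2\in\Omega_{d-1}$ coincide. Put
$$
\Psi=\tfrac12(\Psi_1+\Psi_2),\qquad D=\tfrac12(\Psi_1-\Psi_2).
$$
By convexity $\Psi\in\Omega_{d-1}$. So at almost every point the first $d$ singular values of each of $\Psi,\Psi_1,\Psi_2$ are $t_0,\dots,t_{d-1}$, and the inequalities of Lemma \ref{fixed} hold for $\Psi$. Fix such a point and omit it from the notation. The parallelogram law gives
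\begin{equation}\label{par}
\|\Psi x\|^2+\|Dx\|^2=\tfrac12\big(\|\Psi_1x\|^2+\|\Psi_2x\|^2\big),\qquad x\in\C^n .
\end{equation}

If $t_{d-1}=0$, the matrices $\Psi,\Psi_1,\Psi_2$ have the same Hilbert--Schmidt norm. Summing (\ref{par}) over an orthonormal basis of $\C^n$, we get $D=0$.

Otherwise $t_{d-1}>\gamma$. Suppose first that $d=n_1$. Let $x_0,\dots,x_{d-1}$ be orthonormal eigenvectors of $\Psi^*\Psi$ with eigenvalues $t_0^2,\dots,t_{d-1}^2$, and let $L$ be their span. Summing (\ref{par}) over these vectors and using (\ref{fan}), we obtain
$$
\sum_{j<d}t_j^2+\sum_{j<d}\|Dx_j\|^2\le\tfrac12\big(\sigma_{d-1}(\Psi_1)+\sigma_{d-1}(\Psi_2)\big)=\sum_{j<d}t_j^2 .
$$
Thus $D$ vanishes on $L$. It also vanishes on $0\oplus\C^{n_2}$, because two symbols differ only in the upper left block. On $L$ we have $\|\Psi x\|\ge t_{d-1}\|x\|$, so these two subspaces intersect trivially by Lemma \ref{fixed}. Their dimensions are $n_1$ and $n_2$, so they span $\C^n$, and $D=0$.

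If $d=m_1$, apply the same argument to the matrices $\Psi^*,\Psi_1^*,\Psi_2^*,D^*$ and the subspace $0\oplus\C^{m_2}$, using the second inequality of Lemma \ref{fixed}.

In every case $D=0$ almost everywhere, and so $\Psi_1=\Psi_2$.
\end{proof}

\end{document}
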